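\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\R{{\mathbb R}}

\title{Comparing Gram Determinants Term by Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A real tensor of format $2 \times \cdots \times 2$ has one Gram determinant for each of its $n$ indices. Seigal found the convex hull of the tuples of determinants that arise from tensors in the unit ball. It is cut out of a cube by the condition that no determinant exceeds the sum of the rest. We give a short proof. After an orthogonal change of basis the inequality takes one line, and holds because distinct binary words differ in some position. The same line gives the cases of equality. We also derive the exact set of tuples for $n=3$ by hand.
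\end{abstract}

\section{Introduction}\label{intro}

The Gram determinants $d_1,\ldots,d_n$ of a binary tensor measure how far its flattenings are from having rank one. Together with the norm, they encode the higher order singular values. Seigal \cite{S} studied which tuples of determinants occur, in response to a question of Hackbusch and Uschmajew \cite{HU}.

Theorem \ref{hull} is her main result, the description of the convex hull of these tuples. We prove it in Section \ref{two} from three elementary facts: a symmetric $2\times 2$ matrix can be orthogonally diagonalized, a Gram determinant is a sum of squared minors, and the area of a parallelogram is at most the product of its side lengths. Section \ref{three}, which is not needed for that proof, treats her semi-algebraic description for $n=3$, Theorem \ref{semi}. Our whole argument for the inequality is visible in the following example.

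\begin{example}\label{ex}
Consider a $2\times2\times2$ tensor $(a_{ijk})$. Let $\alpha,\beta,\gamma,\delta$ be the squared lengths of the four columns of its first flattening
$$\begin{bmatrix} a_{000} & a_{001} & a_{010} & a_{011} \\ a_{100} & a_{101} & a_{110} & a_{111} \end{bmatrix}.$$
Bounding each of the six squared minors by the product for its two columns gives
$$ d_1 \leq \alpha\beta+\alpha\gamma+\alpha\delta+\beta\gamma+\beta\delta+\gamma\delta .$$
In suitable orthonormal bases, the other two flattenings have orthogonal rows. Then
$$ d_2 = (\alpha+\beta)(\gamma+\delta), \qquad d_3 = (\alpha+\gamma)(\beta+\delta). $$
Each of the six products occurs in $d_2$ or in $d_3$. Hence $d_1\leq d_2+d_3$.
\end{example}

Now let $n\geq 2$, and let $A=(a_{\bf i})$ be a real tensor indexed by the words ${\bf i}\in\{0,1\}^n$. Its $j$th flattening $M_j$ is the $2\times 2^{n-1}$ matrix whose row index is $i_j$ and whose column index is the rest of the word. We write ${\bf v}_j$ and ${\bf w}_j$ for the rows with $i_j=0$ and $i_j=1$.

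\begin{definition}
The $j$th {\em Gram matrix} of $A$ is $M_jM_j^T$, and the $j$th {\em Gram determinant} is
$$ d_j=\det(M_jM_j^T)=\|{\bf v}_j\|^2\|{\bf w}_j\|^2-\langle {\bf v}_j,{\bf w}_j\rangle^2 .$$
Put $\mathcal G(A)=(d_1,\ldots,d_n)$. The {\em Gram locus} is $\mathcal G(\mathcal B)$, where $\mathcal B=\{A:\sum_{\bf i} a_{\bf i}^2\leq 1\}$.
\end{definition}

Lagrange's identity, the two-row case of the Cauchy--Binet formula, expresses $d_j$ as the sum of the squared $2\times2$ minors of $M_j$. For $S\subseteq\{1,\ldots,n\}$, let $z_S\in\R^n$ have coordinates $\frac14$ on $S$ and $0$ elsewhere.

\begin{theorem}[{\cite[Theorem 1.3]{S}}]\label{hull}
For every $n\geq2$, the convex hull of the Gram locus is the polytope
$$ P=\Big\{ d\in[0,\tfrac14]^n \ : \ d_i\leq\sum_{j\neq i}d_j \ \text{ for } 1\leq i\leq n\Big\}. $$
Its vertices are the $2^n-n$ points $z_S$ with $|S|\neq1$.
\end{theorem}

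The proof in \cite{S} builds a sum-of-squares certificate by induction on weighted cube graphs. The inequality is also known in quantum information theory. There $2d_j$ is the linear entropy of a qubit, and the inequality follows from subadditivity of that entropy \cite{A,ZGZG}. The two shortest earlier routes that we know are these. Bernal, Casas and Moreno \cite{BCM} pass to $A\otimes A$ and express the determinants through operators that exchange indices between the two copies. They obtain subadditivity for two groups of indices from the positivity of a product of commuting projections, and then iterate. Higuchi, Sudbery and Szulc \cite{HSS} diagonalize the Gram matrices and prove a stronger inequality for their smaller eigenvalues. A further concavity argument converts it to determinants.

Our proof keeps only the diagonalization from the second route, and then compares non-negative numbers term by term. It needs no tensor square, operator inequality, induction, eigenvalue estimate or concavity. The cases of equality, which take a separate argument in \cite{S} and an appendix in \cite{BCM}, can be read off from it.

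The ingredients have precedents. The normal form is the higher order singular value decomposition \cite{LMV}. Reducing to a table of probabilities in this basis is a standard device, used in \cite{HSS} and recently for related entropy inequalities in \cite{P,ZZM}. In the language of entropy, the first inequality in our chain \eqref{chain} is a case of \cite[Proposition 7]{TPSC}, and the second is subadditivity for classical distributions, compare \cite[Theorem II.3]{TC}. Our contribution is to see that, for Gram determinants, these steps become a direct comparison of pairs of columns. We have not found this proof in the literature.

The finer results of \cite{S} involve the two polynomials
$$ Q_1=\prod_{i=1}^n\Big(\sum_{j\neq i}d_j-d_i\Big), \qquad Q_2=\frac12\prod_{\pm}\big(\pm\sqrt{d_1}\pm\cdots\pm\sqrt{d_n}\big), $$
where the second product runs over all $2^n$ choices of signs.

\begin{theorem}[{\cite[Theorem 1.4]{S}}]\label{semi}
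Let $n=3$. A point of $[0,\frac14]^3$ belongs to the Gram locus if and only if it satisfies at least one of the following conditions:
\begin{enumerate}
\item $Q_1\geq Q_2$;
\item $Q_1\leq Q_2$ and $(d_i-d_j)^2+\frac12(d_i+d_j)\geq\frac3{16}$ for all $i\neq j$.
\end{enumerate}
\end{theorem}

The arXiv statement has $\leq\frac3{16}$ in the second condition. That is a misprint: it would exclude $(\frac14,\frac14,\frac14)$, and the proof there uses the sign given here. That proof computes a branch locus by computer algebra. We factor $Q_1-Q_2$ instead. The same approach shows that the description conjectured in \cite{S} for $n\geq4$ does not hold, see Example \ref{counter}.

\section{The Convex Hull}\label{two}

\begin{proof}[Proof of Theorem \ref{hull}]
We first show that $\mathcal G(A)\in P$ for $A\in\mathcal B$. Since $\|{\bf v}_j\|^2+\|{\bf w}_j\|^2\leq1$, we have $0\leq d_j\leq\|{\bf v}_j\|^2\|{\bf w}_j\|^2\leq\frac14$. By symmetry, it remains to prove $d_1\leq d_2+\cdots+d_n$.

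An orthogonal change of basis in the $j$th index multiplies $M_j$ on the left, and each other flattening on the right, by an orthogonal matrix. It conjugates the $j$th Gram matrix and leaves the others unchanged. So we may diagonalize the Gram matrices one at a time, and assume that $d_j=\|{\bf v}_j\|^2\|{\bf w}_j\|^2$ for all $j$.

Let $c_p\in\R^2$ be the columns of $M_1$, indexed by the binary words $p=(p_2,\ldots,p_n)$, and put $m_p=\|c_p\|^2$. For $j\geq2$ we have $\|{\bf v}_j\|^2=\sum_{p_j=0}m_p$ and $\|{\bf w}_j\|^2=\sum_{p_j=1}m_p$. Summing over unordered pairs of distinct words, we obtain
\begin{equation}\label{chain}
d_1=\sum_{\{p,q\}}\det(c_p,c_q)^2 \ \leq\ \sum_{\{p,q\}}m_pm_q \ \leq\ \sum_{j=2}^n\ \sum_{\{p,q\}:\,p_j\neq q_j}m_pm_q=\sum_{j=2}^n d_j .
\end{equation}
The first inequality is $|\det(c_p,c_q)|\leq\|c_p\|\|c_q\|$. The second holds because distinct words differ in some position.

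Next we find the vertices of $P$. The corners of the cube that lie in $P$ are the $z_S$ with $|S|\neq1$, and these are necessarily vertices. Let $d$ be any vertex. If $d_i<\sum_{j\neq i}d_j$ for all $i$, then $P$ agrees with the cube near $d$, so $d$ is one of these corners. Otherwise, say $d_1=d_2+\cdots+d_n$. Then
$$ d=(1-4d_1)\,z_\emptyset+\sum_{j=2}^n4d_j\,z_{\{1,j\}} $$
is a convex combination of these corners, so again it is one of them.

Finally, every vertex lies in the Gram locus. The zero tensor gives $z_\emptyset$. For $|S|\geq2$ we use, as in \cite{S}, the tensor with entries $1/\sqrt2$ at the zero word and at the indicator word of $S$, and $0$ elsewhere. If $j\in S$, the two entries lie in different rows and different columns of $M_j$, so $d_j=\frac14$. If $j\notin S$, then ${\bf w}_j=0$, so $d_j=0$. Thus the convex set $P$ contains the Gram locus and is the convex hull of points of it.
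\end{proof}

The chain \eqref{chain} also identifies the tensors that attain equality.

\begin{corollary}[{\cite[Corollary 2.4]{S}}]
We have $d_1=d_2+\cdots+d_n$ if and only if, for some $j\geq 2$, the tensor is the product of a $2\times2$ matrix in the indices $1,j$ and of vectors in the other indices.
\end{corollary}

\begin{proof}
Both conditions are invariant under orthogonal changes of basis, so we may use \eqref{chain}. Equality forces any two distinct words with $m_pm_q\neq0$ to differ in exactly one position. The cube graph has no triangles, so all non-zero columns are indexed by the ends of a single edge, in direction $j$ say. This is the stated form. Conversely, a tensor of this form has $d_k=0$ for $k\neq1,j$, and then the inequalities give $d_1\leq d_j\leq d_1$.
\end{proof}

Our change of basis depends on $A$, so \eqref{chain} is not a polynomial certificate. Theorem \ref{hull} does not ask for one, but \cite{S} provides one, and we record a closed form. It is the known two-copy argument written in the basis of Pauli matrices, compare \cite{BCM,M}. Let $W=W_1\otimes\cdots\otimes W_n$ range over the Kronecker products of the matrices
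$$ \begin{bmatrix}1&0\\0&1\end{bmatrix},\qquad \begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad \begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad J=\begin{bmatrix}0&1\\-1&0\end{bmatrix}. $$
Let $s(W)$ be the number of $j\geq2$ with $W_j=J$, reduced by one if $W_1=J$.

\begin{proposition}
As polynomials in the entries of $A$,
$$ d_2+\cdots+d_n-d_1=2^{-n}\sum_{s(W)>0}s(W)\,\langle A,WA\rangle^2 .$$
\end{proposition}

\begin{proof}
The matrix $M_1^TJM_1$ has entries $\det(c_p,c_q)$, so its squared Frobenius norm is $2d_1$. The products $W'=W_2\otimes\cdots\otimes W_n$ form an orthogonal basis of the matrices of this size. Each has squared norm $2^{n-1}$, and $\langle M_1^TJM_1,W'\rangle=\langle A,(J\otimes W')A\rangle$. Parseval's identity gives $d_j=2^{-n}\sum_{W_j=J}\langle A,WA\rangle^2$ for $j=1$, and by symmetry for all $j$. This proves the formula with the sum taken over all $W$. If $s(W)<0$, then $J$ occurs exactly once, so $W$ is skew-symmetric and its term vanishes.
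\end{proof}

\section{The Gram Locus Itself}\label{three}

The exact locus is governed by the eigenvalue inequalities of \cite{HSS}, which were also found, for real and complex tensors, in \cite{DSL}. The next statement is their result, extended from the unit sphere to the ball. We include a proof, whose construction extends the one those papers use for $n=3$.

\begin{proposition}\label{locus}
Let $d\in[0,\frac14]^n$, and write $d_j=\mu_j(1-\mu_j)$ with $0\leq\mu_j\leq\frac12$. Then $d\in\mathcal G(\mathcal B)$ if and only if $\mu_i\leq\sum_{j\neq i}\mu_j$ for all $i$.
\end{proposition}

\begin{proof}
Suppose the inequalities hold. Then $\mu\in2P$, so $\mu$ is a convex combination of the points $2z_S$ with $|S|\neq1$. Each such point is the average of the words of even weight supported in $S$. Hence $\mu$ is the mean of a probability distribution $\pi$ on words of even weight. Put $a_{\bf i}=\sqrt{\pi_{\bf i}}$. Two words of even weight never differ in exactly one position, so ${\bf v}_j\perp{\bf w}_j$. The squared lengths of these rows are $1-\mu_j$ and $\mu_j$, so $\mathcal G(A)=d$.

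Conversely, let $d=\mathcal G(A)$, where $A$ has squared norm $t\leq1$. Diagonalize the Gram matrices so that $\lambda_j=\|{\bf w}_j\|^2$ is the smaller eigenvalue of the $j$th. Choose a unit vector $u\in\R^2$ orthogonal to the column $c_{0\ldots0}$ of $M_1$. Then
$$ \lambda_1\leq\|M_1^Tu\|^2=\sum_p\langle u,c_p\rangle^2\leq\sum_{p\neq0}m_p\leq\sum_{j=2}^n\lambda_j .$$
Since $d_j=\lambda_j(t-\lambda_j)$, we have $\mu_j=f(\lambda_j)$ for
$$ f(x)=\tfrac12-\sqrt{(\tfrac t2-x)^2+\tfrac14(1-t^2)} .$$
On $[0,\frac t2]$ this function is increasing and concave, and $f(0)=0$. If $\lambda_j\geq\lambda_1$ for some $j\geq2$, then $\mu_j\geq\mu_1$. Otherwise concavity gives $\mu_j\geq(\lambda_j/\lambda_1)\mu_1$ for all $j\geq2$. In both cases $\mu_1\leq\mu_2+\cdots+\mu_n$. The other inequalities follow by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{semi}]
Put $r_i=1-2\mu_i=\sqrt{1-4d_i}\in[0,1]$. For $\{i,j,k\}=\{1,2,3\}$, define
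$$ L_i=1+r_i-r_j-r_k, \qquad L_0=1-r_1-r_2-r_3 .$$
By Proposition \ref{locus}, the Gram locus is given by $L_1,L_2,L_3\geq0$. We use two identities:
\begin{align}
512\,(Q_2-Q_1)&=\prod_\pm(1\pm r_1\pm r_2\pm r_3), \label{id1}\\
16(d_i-d_j)^2+8(d_i+d_j)-3&=\big(1-(r_i+r_j)^2\big)\big(1-(r_i-r_j)^2\big). \label{id2}
\end{align}
The second follows by substituting $r_i^2=1-4d_i$. For the first, let $e_1,e_2,e_3$ be the elementary symmetric polynomials in the $d_i$, and put $H=e_1^2-4e_2$. Then $Q_2=\frac12H^2$ and $Q_1=-e_1H-8e_3$. Grouping the eight factors by the parity of the number of minus signs gives the two products $8(2H+2e_1-1\pm r_1r_2r_3)$. The right side of \eqref{id1} is therefore
$$ 64\big((2H+2e_1-1)^2-(1-4e_1+16e_2-64e_3)\big)=512\big(\tfrac12H^2+e_1H+8e_3\big), $$
as required. We write this product as $KL_0L_1L_2L_3$, where $K$ collects the four factors with at most one minus sign. We have $K\geq0$, with equality only when $r$ is a permutation of $(1,0,0)$, in which case $L_0=0$.

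The expression \eqref{id2} is non-negative exactly when $r_i+r_j\leq1$, and this implies $L_k\geq0$. So every point satisfying condition 2 lies in the Gram locus. If $L_0\geq0$, then all $L_i\geq0$ and all $r_i+r_j\leq1$, so the point lies in the locus and, by \eqref{id1}, satisfies condition 2.

If $L_0<0$, then $K>0$, so condition 1 is equivalent to $L_1L_2L_3\geq0$. Since $L_i+L_j=2-2r_k\geq0$, a negative $L_i$ forces the other two to be positive. Hence condition 1 is equivalent to $L_1,L_2,L_3\geq0$, which is membership in the Gram locus.
\end{proof}

For $n\geq4$, \cite[Conjecture 1.5]{S} predicts that the Gram locus is the part of the cube where $Q_1\geq Q_2$. Proposition \ref{locus} shows that this region contains points outside the locus.

\begin{example}\label{counter}
For any $n\geq4$, take
$$ d=\left(\tfrac14,\tfrac9{64},\tfrac9{64},\tfrac1{16},0,\ldots,0\right). $$
Every factor of $Q_1$ is positive, while $Q_2=0$ because $\frac12-\frac38-\frac38+\frac14=0$. Thus $Q_1>Q_2$. However,
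$$ \mu_2+\cdots+\mu_n=\frac{6-\sqrt7-\sqrt3}{4}<\frac12=\mu_1, $$
so $d$ is not in the Gram locus.
\end{example}

\end{document}
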